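# Lifting spectral triples to Fell bundles without spectral regularity, with optimal summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner lifts a spectral triple from the unit fibre of a saturated Fell bundle to its reduced C\*-algebra, assuming a uniform commutator bound called spectral regularity. We remove this assumption and weaken saturation to finite generation of the fibres. The lift is an ordinary spectral triple with the same vertical operator, and it represents the same Kasparov product. We bound its eigenvalue counting function, and show that the bounds are optimal by proving lower bounds valid throughout a K-homology class. For crossed products by toral automorphisms we determine the optimal growth.

## 1. Introduction

### Previous results

Let $\mathcal B=(B_g)_{g\in G}$ be a Fell bundle over a countable group, with a spectral triple $(B_0,H,D)$ on $B=B_e$. A matrix-valued length function $\ell$ gives a vertical class $[M_\ell]\in KK^*(C_r^*(\mathcal B),B)$, studied by Masters [Ma]. The problem is to represent $[M_\ell]\otimes_B[D]$ by an explicit spectral triple on the natural smooth algebra.

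Wagner [W, Theorem 5.3, Proposition 5.5] does this when $\mathcal B$ is saturated, smooth and *spectrally regular*. For crossed products, spectral regularity is the equicontinuity condition of [BMR, HSWZ, P]. It excludes every diffeomorphism whose iterates have unbounded derivatives. Beyond equicontinuity, the best results I know concern crossed products.

* Goffeng, Mesland and Rennie [GMR] obtain *higher-order* triples for $\mathbb Z$-actions by logarithmic damping. They leave generalised crossed products for separate study.
* Fries, Goffeng and Masters [FGM] obtain *tangled* and *higher-order* triples for actions with polynomially growing derivatives.
* Latrémolière [L] multiplies $D$ by a weight on $\mathbb Z^d$ and obtains *twisted* triples, which are metric if the base triple is.
* Deeley, Goffeng and Lorenzo [DGL] study finitely summable *higher-order* representatives for actions of nilpotent groups. See Remark 3 in §8.

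A higher-order triple can be made ordinary by damping the whole operator [GMR], but this changes the vertical operator and worsens summability. The classical obstructions to finite summability, due to Connes [C] and Voiculescu [V], depend on the algebra or its representation and do not distinguish K-homology classes.

### What is new

Theorem A gives an ordinary, untwisted lift without spectral regularity or saturation, and contains Wagner's lifting theorem as a special case. Theorem B bounds its summability. Theorems C and D give matching lower bounds for all representatives of the class, on any Hilbert space.

The construction damps $D$ on each fibre by a different *tail* of one series of bounded functions. Such series go back to Baaj and Julg [BJ], and compensating growth by a weight is the idea of [L]. Using tails makes the operators on neighbouring fibres differ by a uniformly bounded amount, so no twist is needed. The lower bounds use the index argument of Vafa and Witten [VW], brought to noncommutative geometry by Moscovici [Mo].

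## 2. Setting and results

For self-adjoint $X_1,X_2$ and bounded $x$, the inequality $\|X_2x-xX_1\|\le c$ includes the assertion $x\operatorname{dom}X_1\subseteq\operatorname{dom}X_2$. It implies $\|X_1x^*-x^*X_2\|\le c$. We write $N_X(R)$ for the rank of $1_{[-R,R]}(X)$, and always take $R\geq1$ in asymptotic estimates. Constants $C,c>0$ may change from line to line. Matrix amplifications of an operator are denoted by the same letter.

### Smooth Fell bundles

Let $B$ be unital and faithfully represented on $H$. A *frame* for $B_g$ is a finite family $x_i\in B_g$ with $\sum_i x_ix_i^*y=y$ for all $y\in B_g$. Frames exist exactly when $B_g$ is finitely generated as a right $B$-module. In a saturated bundle they exist and satisfy $\sum_i x_ix_i^*=1$.

A *smooth structure* consists of dense subspaces $B_g^0\subseteq B_g$, each containing a chosen frame $(x_{g,i})_i$, such that $\mathcal A=\bigoplus^{\rm alg}_gB_g^0$ is a $*$-algebra and $B_e^0=B_0$. The frame of $B_e$ is $\{1\}$. Wagner's smooth factor systems give such structures, with the entries of his $s(g)^*$ as frames.

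The algebra $A=C_r^*(\mathcal B)$ acts faithfully on $H_{\mathcal B}=\bigoplus_hH_h$, where $H_h=B_h\otimes_BH$. Define
$$v_h:H_h\to H^{n_h},\qquad v_h\xi=(x_{h,i}^*\xi)_i,\qquad D_h=v_h^*Dv_h .$$
Then $v_h$ is an isometry, and $p_h=v_hv_h^*$ is a matrix over $B_0$. Since $D$ is a bounded perturbation of $p_hDp_h+(1-p_h)D(1-p_h)$, the operator $D_h$ is self-adjoint with compact resolvent, and $\|Dv_h-v_hD_h\|<\infty$. For $x\in B_g^0$, the operator $v_{gh}xv_h^*$ is a matrix over $B_0$. Hence
$$L_h(x):=\|D_{gh}x-xD_h\|<\infty .$$
Spectral regularity is the condition $\sup_hL_h(x)<\infty$.

### Length functions and growth bounds

Let $V\ne0$ be a finite-dimensional Hilbert space and $\ell:G\to\mathcal L(V)_{\rm sa}$, with $\ell(e)=0$. Put
$$m(h)=\min_{\|\zeta\|=1}\|\ell(h)\zeta\|,\qquad r(h)=\lfloor m(h)\rfloor .$$
As in [W], we assume that
$$c_\ell(g)=\sup_h\|\ell(gh)-\ell(h)\|\qquad\text{and}\qquad\beta(R)=\#\{h:m(h)\le R\}$$
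are finite. Multiplication by $\ell$ on the Hilbert module $\ell^2(\mathcal B)\otimes V$ has compact resolvent exactly when all fibres are finitely generated. Frames are therefore necessary for this operator to define $[M_\ell]$.

A *growth bound* is a nondecreasing function $w:\mathbb N_0\to[1,\infty)$ such that every homogeneous $x\in\mathcal A$ satisfies
$$L_h(x)\le C_x\,w(r(h))\qquad(h\in G).$$
There is no restriction on how fast $w$ grows.

### The operator

Put $\epsilon_n=1/w(n)-1/w(n+1)$ and $\epsilon_\infty=\lim_n1/w(n)$. Define
$$f_r(t)=\epsilon_\infty t+\sum_{n\ge r}\arctan(\epsilon_nt),\tag{1}$$
$$\mathcal D_w=\bigoplus_{h\in G}\Big(f_{r(h)}(D_h)\otimes1\otimes\sigma_1+1\otimes\ell(h)\otimes\sigma_2\Big)\tag{2}$$
on $H_{\mathcal B}\otimes V\otimes\mathbb C^2$, graded as in [W]. Here $\sigma_1,\sigma_2$ are Pauli matrices. If $w\equiv1$, then $f_r(t)=t$ and (2) is Wagner's operator.

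If $H$ or $V$ is graded, with $D$ or $\ell$ odd, we use the usual product formula for that parity. The operator is again a sum of two anticommuting terms, and the proofs are unchanged. K-homology classes are identified up to the sign fixed by these conventions.

**Theorem A (lifting).** *Let $\mathcal B$ be a Fell bundle with finitely generated fibres, not necessarily saturated.*

1. *For any smooth structure and any growth bound $w$, the operator $\mathcal D_w$ defines a spectral triple on $C_r^*(\mathcal B)$ with smooth algebra $\mathcal A$. If $B$ is separable, it represents $[M_\ell]\otimes_B[D]$.*
2. *A growth bound exists if $B_0$ is countably generated, or if $B_0$ has a complete norm for which $B_0\to B$ is continuous.*
3. *Suppose $B$ is separable, and assume no compatibility between $D$ and $\mathcal B$. Any countable set of homogeneous elements lies in a countably generated smooth structure for a base operator $\varphi(D)$ with $[\varphi(D)]=[D]$. Parts 1 and 2 then apply.*

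**Theorem B (summability).** *In the setting of Theorem A(1), suppose $N_D(R)=O(R^p)$ and one of the following holds.*

* *(a) $N_{D_h}(R)\le CR^p$ uniformly in $h$. In this case put $\kappa=1$.*
* *(b) $\mathcal B$ is saturated, and $G$ has a finite symmetric generating set $\Sigma$ whose word length satisfies $|h|\le C(1+m(h))$. In this case put $\kappa=\max\big(1,\max_{g\in\Sigma}\|\sum_ix_{g,i}^*x_{g,i}\|\big)$.*

*If $w(n)=(1+n)^s$ with $s\ge0$, then*
$$N_{\mathcal D_w}(R)\le C\kappa^{CR}\beta(R)R^{p(1+s)}.$$
*In particular, if $\kappa=1$ and $\beta(R)=O(R^q)$, the spectral dimension is at most $q+p(1+s)$.*

*If $w(n)=e^{an}$ with $a>0$, then $N_{\mathcal D_w}(R)\le\beta(R)e^{CR}$.*

Case (a) covers twisted crossed products with their unitary frames. Case (b), unlike [W, Proposition 5.6], assumes nothing about the spectra of the $D_h$ for $h\neq e$.

**Example.** Let $G$ and $\ell$ be as in (b), and let $G$ act by diffeomorphisms on a closed Riemannian spin$^c$ manifold $M$, with Dirac operator $D_M$. Then
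$$L_h(au_g)=\|d(a\circ gh)\|_\infty\le C_{a,g}\operatorname{Lip}(h),$$
so an exponential growth bound always exists. Thus **every** such action has an ordinary lifted triple on $C^\infty(M)\rtimes_{\rm alg}G$ with $N(R)\le e^{CR}$. If $\operatorname{Lip}(h)=O((1+|h|)^s)$ and $G$ has polynomial growth of degree $q$, there is one with $N(R)=O(R^{q+(1+s)\dim M})$.

### Optimality

Let $T$ be an orientation-preserving homeomorphism of a closed connected spin$^c$ manifold $M$. Let $u\in C(M)\rtimes_T\mathbb Z$ be the canonical unitary, with $uau^*=a\circ T$. Put $\tau_T=[M_\ell]\otimes[D_M]$, where $\ell(n)=n$.

A *higher-order* triple is defined like a spectral triple, except that only $[\mathcal D,a](1+\mathcal D^2)^{-\delta/2}$ must be bounded, for some fixed $\delta\in[0,1)$.

**Theorem C (obstruction).** *Let $\mathcal D$ be any spectral triple representing $\tau_T$ whose smooth algebra contains $u$ and a dense $*$-subalgebra of $C(M)$. Then for all $k$ and all $n\ge1$,*
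$$\big|\operatorname{Tr}\big((T^*)^n\mid H^k(M;\mathbb Q)\big)\big|\le C\,N_{\mathcal D}(Cn).$$
*If $T^*$ has an eigenvalue of modulus greater than $1$, then $N_{\mathcal D}(R)\ge e^{cR}$ for large $R$. In that case $\tau_T$ has no finitely summable representative on such an algebra, even of higher order.*

For $S\in SL_d(\mathbb Z)$, let $\Gamma=\mathbb Z^d\rtimes_S\mathbb Z$, so that $C^*(\Gamma)=C(\mathbb T^d)\rtimes\mathbb Z$. Write $\tau_S$ for the class above.

**Theorem D (toral automorphisms).** *Consider all spectral triples representing $\tau_S$ whose smooth algebra contains $\mathbb C\Gamma$.*

1. *If $S$ has an eigenvalue off the unit circle, all of them satisfy $N(R)\ge e^{cR}$ for large $R$, and one satisfies $N(R)\le e^{CR}$.*
2. *Otherwise some power of $S$ is unipotent. Let $d_1,\dots,d_b$ be its Jordan block sizes, and put*
$$Q=1+\sum_i\frac{d_i(d_i+1)}2 .$$
*All the triples satisfy $N(R)\ge cR^Q$ for large $R$, and one satisfies $N(R)\le CR^Q$.*
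3. *For every integer $s\ge0$ there is an instance of Theorem B(a), with $p=1$, $w(n)=(1+n)^s$ and $\beta(R)=O(R^q)$, in which every spectral triple on $\mathcal A$ representing $[M_\ell]\otimes_B[D]$ satisfies $N(R)\ge cR^{q+p(1+s)}$ for large $R$.*

### Standard facts used

**(F1)** Kucerovsky's criterion [K, Theorem 13]. Let $(E,X)$ be an unbounded Kasparov $A$-$B$ module and $(H,D')$ a spectral triple on $B$. A spectral triple $\mathcal D$ on their graded tensor product represents the Kasparov product if the following hold:

* the creation operators of a dense subset of $E$, and their adjoints, intertwine $D'$ and $\mathcal D$ up to bounded operators, in the graded sense;
* $\operatorname{dom}\mathcal D\subseteq\operatorname{dom}(X\otimes1)$;
* $\operatorname{Re}\langle(X\otimes1)\xi,\mathcal D\xi\rangle\ge0$ on $\operatorname{dom}\mathcal D$.

**(F2)** Two self-adjoint Fredholm modules $F,F'$ on the same representation, with the same grading and $FF'+F'F\ge0$, have the same class [Bl, §17.2].

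**(F3)** For $\ell(n)=n$, the product with $[M_\ell]$ is, up to sign, the Pimsner–Voiculescu boundary map $\partial:K_{j+1}(B\rtimes_\alpha\mathbb Z)\to K_j(B)$. It is natural for equivariant homomorphisms, and its image is the subgroup fixed by $\alpha_*$ [PV, Bl].

## 3. Damping functions

A *damping function* is an unbounded function of the form
$$f(t)=at+\sum_{n\ge r}\arctan(\eta_nt),\qquad a,\eta_n\ge0,\quad\sum_n\eta_n<\infty .$$
It is an odd increasing homeomorphism of $\mathbb R$. If $X$ has compact resolvent, so does $f(X)$, and their bounded transforms differ by a compact operator. Damping therefore preserves K-homology classes.

**Lemma 1.** *Let $f$ be as above, let $X_1,X_2$ be self-adjoint, and let $x$ be bounded. Write $\Delta(\varphi)=\|\varphi(X_2)x-x\varphi(X_1)\|\in[0,\infty]$, and use the convention $0\cdot\infty=0$.*

1. *$\Delta(\arctan(\eta\,\cdot))\le\eta\,\Delta(\mathrm{id})$ for $\eta\geq0$.*
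2. *$\Delta(f)\le a\Delta(\mathrm{id})+\sum_n\Delta(\arctan(\eta_n\,\cdot))$. In particular $\Delta(f)\le f'(0)\Delta(\mathrm{id})$.*
3. *If $R\ge\max(1,r)$ and $|f(t)|\le R$, then $|t|\le\max_{R\le n\le4R}\eta_n^{-1}$.*

*Proof.* (1) We may assume $\eta>0$ and $\Delta(\mathrm{id})<\infty$. We have
$$\arctan t=\frac12\int_1^\infty\Big(\frac1{t+iy}+\frac1{t-iy}\Big)\,dy .\tag{3}$$
The partial integrals are uniformly bounded, so they converge strongly in the functional calculus. Moreover,
$$(\eta X_2\pm iy)^{-1}x-x(\eta X_1\pm iy)^{-1}=-\eta(\eta X_2\pm iy)^{-1}(X_2x-xX_1)(\eta X_1\pm iy)^{-1}.\tag{4}$$
This has norm at most $\eta y^{-2}\Delta(\mathrm{id})$. Integrating proves (1).

(2) Suppose the right side is a finite number $c$. Let $f^N$ be the partial sums, including the linear term. Then $\Delta(f^N)\le c$ and $|f^N|\uparrow|f|$. For $\xi\in\operatorname{dom}f(X_1)$,
$$\|f^N(X_2)x\xi\|\le\|x\|\,\|f(X_1)\xi\|+c\|\xi\|.$$
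Monotone convergence gives $x\xi\in\operatorname{dom}f(X_2)$. Dominated convergence then gives $\Delta(f)\le c$.

(3) The interval $[R,4R]$ contains at least $2R$ integers. If $\eta_n|t|\ge1$ for all of them, then $|f(t)|\ge2R\cdot\pi/4>R$. ∎

Each $f_r$ in (1) is a damping function, because either $\epsilon_\infty>0$ or infinitely many $\epsilon_n$ are positive. By construction,
$$f_r'(0)=\frac1{w(r)},\qquad\|f_r-f_{r'}\|_\infty\le\frac\pi2|r-r'| .\tag{5}$$

## 4. Proof of Theorem A

**Part 1.** Let $\mathcal D_h$ be the $h$-th block of (2). It is self-adjoint, so $\mathcal D_w$ is self-adjoint on its natural domain. Since $\mathcal D_h^2=f_{r(h)}(D_h)^2+\ell(h)^2$, with the two terms acting on different tensor factors,
$$N_{\mathcal D_w}(R)\le2\dim V\sum_{m(h)\le R}N_{f_{r(h)}(D_h)}(R)<\infty .\tag{6}$$
Thus $\mathcal D_w$ has compact resolvent.

Let $x\in B_g^0$ and $h\in G$, and put $r=r(h)$ and $r'=r(gh)$. Since $|m(gh)-m(h)|\le c_\ell(g)$, we have $|r-r'|\le c_\ell(g)+1$. Write
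$$f_{r'}(D_{gh})x-xf_r(D_h)=(f_{r'}-f_r)(D_{gh})\,x+\big(f_r(D_{gh})x-xf_r(D_h)\big).$$
The operators $f_r(D_{gh})$ and $f_{r'}(D_{gh})$ have the same domain by (5). Lemma 1(2) and (5) give
$$\|f_{r'}(D_{gh})x-xf_r(D_h)\|\le\frac\pi2(c_\ell(g)+1)\|x\|+\frac{L_h(x)}{w(r(h))}.\tag{7}$$
The last term is at most $C_x$. The length term in (2) contributes at most $c_\ell(g)\|x\|$. Hence $\sup_h\|\mathcal D_{gh}x-x\mathcal D_h\|<\infty$. Since $h\mapsto gh$ is a bijection, $x$ preserves $\operatorname{dom}\mathcal D_w$ and has bounded commutator with $\mathcal D_w$. So we have a spectral triple.

If $B$ is separable, so is $A$. We apply (F1) with $X=M_\ell$ and $D'=f_0(D)$. By §3, $D'$ is a spectral triple on $B_0$ with class $[D]$.

For $x\in B_g^0$ and $\zeta\in V$, the creation operator is $\xi\mapsto x\xi\otimes\zeta$. It takes values in one block, on which $M_\ell$ is bounded. Thus (7) with $h=e$, together with its adjoint, gives the first condition of (F1).

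Write $\mathcal D_w=K+M$ for the two summands in (2). Anticommutation gives, on each block,
$$\|\mathcal D_w\xi\|^2=\|K\xi\|^2+\|M\xi\|^2,\qquad\operatorname{Re}\langle M\xi,\mathcal D_w\xi\rangle=\|M\xi\|^2 .$$
Summing over the blocks gives the other two conditions.

**Part 2.** In both cases $B_0$ is an increasing union of norm-bounded sets $F_j$ on each of which every $L_h$ is bounded. In the first case, take bounded subsets of finite-dimensional subspaces. In the second, take balls for the complete norm. Indeed,
$$L_h(b)=\sup\big\{|\langle D_h\eta,b\xi\rangle-\langle\eta,bD_h\xi\rangle|:\ \xi,\eta\in\operatorname{dom}D_h\text{ unit vectors}\big\}$$
is finite for each $b\in B_0$, so it is bounded on balls by the uniform boundedness principle.

Every $x\in B_g^0$ equals $\sum_ix_{g,i}b_i$ with $b_i=x_{g,i}^*x\in B_0$. Also
$$L_h(x_{g,i}b)\le L_h(x_{g,i})\|b\|+\|x_{g,i}\|L_h(b).$$
So the homogeneous elements of $\mathcal A$ form a countable union of nonempty sets $E_0,E_1,\dots$, on each of which every $L_h$ is bounded. Put
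$$w(n)=1+\sup\{L_h(x):\ r(h)\le n,\ x\in E_0\cup\dots\cup E_n\}.$$
This is finite and nondecreasing. For $x\in E_j$ we have $L_h(x)\le w(r(h))$ except at the finitely many $h$ with $r(h)<j$. Hence $w$ is a growth bound.

**Part 3.** Enlarge the given countable set so that it contains $1$, a frame of each fibre, and a dense subset of each fibre. It generates a graded $*$-algebra whose unit fibre is spanned by a sequence $b_1,b_2,\dots$.

By Lemma 1(1) and the density of $B_0$, we have $\|[\arctan(\eta D),b]\|\to0$ as $\eta\to0$ for every $b\in B$. Choose $0<\eta_n\le2^{-n}$ such that
$$\|[\arctan(\eta_nD),b_j]\|\le2^{-n}\qquad(j\le n),$$
and put $\varphi(t)=\sum_n\arctan(\eta_nt)$. Lemma 1(2) gives $\|[\varphi(D),b_j]\|<\infty$ for all $j$, as required. This last step is the Baaj–Julg argument. ∎

## 5. Proof of Theorem B

For $w(n)=(1+n)^s$ with $s>0$ we have $\epsilon_n\ge s(n+2)^{-s-1}$. For $s=0$ we have $f_r(t)=t$. For $w(n)=e^{an}$ we have $\epsilon_n=(1-e^{-a})e^{-an}$. So Lemma 1(3) shows that, for $r\le R$,
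$$|f_r(t)|\le R\ \Longrightarrow\ |t|\le\lambda_R,\qquad\lambda_R=\begin{cases}CR^{1+s}&\text{in the polynomial case},\\ e^{CR}&\text{in the exponential case}.\end{cases}\tag{8}$$
By (6), it suffices to prove
$$N_{D_h}(\lambda_R)\le C\kappa^{CR}\lambda_R^p\qquad\text{whenever }m(h)\le R.\tag{9}$$
In case (a) this is the hypothesis.

In case (b), write $h=g_k\cdots g_1$ with $g_j\in\Sigma$ and $k\le CR$. Put $h_j=g_j\cdots g_1$. Translation boundedness gives $m(h_j)\le CR$. By saturation, each map
$$H_{h_j}\to H_{h_{j-1}}^{\,n_{g_j}},\qquad\xi\mapsto(x_{g_j,i}^*\xi)_i,$$
is an isometry. It intertwines $D_{h_j}$ and $D_{h_{j-1}}$ up to norm $Cw(\lfloor CR\rfloor)$, since only finitely many frame elements occur.

Composing amplifications of these maps gives an isometry $v:H_h\to H^{n}$ of the form $v\xi=(y_I^*\xi)_I$, where $y_I=x_{g_k,i_k}\cdots x_{g_1,i_1}$. After enlarging the constant in $\lambda_R$, we have
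$$\|Dv-vD_h\|\le CR\,w(\lfloor CR\rfloor)\le\lambda_R,\qquad\sum_Iy_I^*y_I\le\kappa^k .$$

Let $P=1_{[-4\lambda_R,4\lambda_R]}(D)$. If $\xi$ is a unit eigenvector of $D_h$ with eigenvalue in $[-\lambda_R,\lambda_R]$, then $\|Dv\xi\|\le2\lambda_R$. Hence $\|Pv\xi\|^2\ge3/4$. Summing over an orthonormal basis of such eigenvectors gives
$$\tfrac34N_{D_h}(\lambda_R)\le\sum_I\|Py_I^*\|_{\rm HS}^2=\operatorname{Tr}\Big(P\sum_Iy_I^*y_I\,P\Big)\le\kappa^kN_D(4\lambda_R).$$
This proves (9). ∎

## 6. Proof of Theorem C

The following lemma is a form of the Vafa–Witten argument.

**Lemma 2.** *Let $\mathcal D$ be a spectral triple on a unital C\*-algebra $A$, and let $\phi_n:E\to A$, $n\geq1$, be unital $*$-homomorphisms. Suppose $\|[\mathcal D,\phi_n(a)]\|\le C_an$ for each $a$ in a dense $*$-subalgebra of $E$. Then for each $x\in K_*(E)$ of the parity of $\mathcal D$,*
$$|\langle\phi_{n*}x,[\mathcal D]\rangle|\le C\,N_{\mathcal D}(Cn).$$

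*Proof.* The elements $a\in M_k(E)$ with $\sup_nn^{-1}\|[\mathcal D,\phi_n(a)]\|<\infty$ form a dense $*$-subalgebra. It is closed under holomorphic functional calculus. This follows because the algebra of operators with bounded commutator with $\mathcal D$ is closed under that calculus, and
$$\|[\mathcal D,\phi_n((z-a)^{-1})]\|\le\|(z-a)^{-1}\|^2\,\|[\mathcal D,\phi_n(a)]\| .$$
So $x$ is represented by a unitary, or a difference of projections, in such a subalgebra. It therefore suffices to show that a projection or unitary $y\in M_k(A)$ with $\|[\mathcal D,y]\|\le c$ satisfies
$$|\langle[y],[\mathcal D]\rangle|\le kN_{\mathcal D}(c).$$

Let $y$ be a projection. The pairing is the graded index of $y\mathcal Dy$ on the range of $y$. A kernel vector $\xi$ satisfies $\mathcal D\xi=[\mathcal D,y]\xi$, so $\|\mathcal D\xi\|\le c\|\xi\|$. Thus $1_{[-c,c]}(\mathcal D)$ is injective on the kernel, which has dimension at most $kN_{\mathcal D}(c)$.

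Let $y$ be unitary, and put $P=1_{[0,\infty)}(\mathcal D)$. The pairing is the index of $PyP$. Suppose $\xi=P\xi$ and $Py\xi=0$. For $g_\eta(t)=\eta^{-1}\arctan(\eta t)$, Lemma 1(1) gives
$$\langle\xi,g_\eta(\mathcal D)\xi\rangle\le\langle y\xi,g_\eta(\mathcal D)y\xi\rangle+c\|\xi\|^2\le c\|\xi\|^2 .$$
Letting $\eta\downarrow0$, the spectral measure of $\xi$, which is supported in $[0,\infty)$, has first moment at most $c\|\xi\|^2$. So $1_{[0,c]}(\mathcal D)$ is injective on $\ker PyP$. The same argument applies to $y^*$, and bounds the cokernel. ∎

**The trace bound.** Let $d=\dim M$. Choose bases $\xi_i$ of $H^k(M;\mathbb Q)$ and $\eta_i$ of $H^{d-k}(M;\mathbb Q)$ with $\int_M\eta_i\xi_j=\delta_{ij}$. Since $T^*$ preserves this pairing, the class
$$\omega=\sum_i\eta_i\times\xi_i\in H^d(M\times M;\mathbb Q)$$
is invariant under $T\times T$.

The Chern character is a rational isomorphism, so some $z\in K^d(M\times M)$ has $\operatorname{ch}z=\mu\omega$ with $\mu$ a positive integer. The class $(T\times T)^*z-z$ is torsion. After replacing $z$ by a multiple, we may assume $z$ is invariant. By (F3), $z=\partial x$ for some $x\in K_{d+1}(E)$, where $E=C(M\times M)\rtimes_{T\times T}\mathbb Z$.

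The maps $\psi_n=(\mathrm{id},T^n):M\to M\times M$ are equivariant. They induce homomorphisms $\phi_n:E\to C(M)\rtimes_T\mathbb Z$ with
$$\phi_n(u)=u,\qquad\phi_n(a\otimes b)=a\,u^nbu^{-n}.$$
By the Leibniz rule these satisfy the hypothesis of Lemma 2. Naturality of $\partial$ and the Atiyah–Singer theorem give
$$\langle\phi_{n*}x,\tau_T\rangle=\pm\langle\psi_n^*z,[D_M]\rangle=\pm\mu\int_M\psi_n^*\omega=\pm\mu\operatorname{Tr}\big((T^*)^n\mid H^k\big).$$
Only the constant term of the Todd class contributes, because $\psi_n^*\omega$ has top degree. Lemma 2 now gives the trace bound.

**Exponential growth.** Write these traces as $t_n=\sum_im_i\lambda_i^n$, with distinct $\lambda_i$ and multiplicities $m_i\geq1$. Suppose $|\lambda_1|>1$. Choose a polynomial $\sum_ja_jX^j$ equal to $1$ at $\lambda_1$ and to $0$ at the other $\lambda_i$. Then $\sum_ja_jt_{n+j}=m_1\lambda_1^n$. Hence $|\lambda_1|^n\le CN_{\mathcal D}(Cn)$ for all $n\geq 1$, and $N_{\mathcal D}(R)\ge e^{cR}$ for large $R$.

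**Higher order.** Suppose $[\mathcal D,a](1+\mathcal D^2)^{-\delta/2}$ is bounded. For $0<\eta\le1\le y$ we have $\eta(1+t^2)^{1/2}\le|\eta t\pm iy|$. So (4), applied to $\mathcal D$ and $a$, has norm at most $C_a\eta^{1-\delta}y^{\delta-2}$. By (3),
$$\|[\arctan(\eta\mathcal D),a]\|\le C_a\eta^{1-\delta}.$$
Choose $\nu$ with $\nu(1-\delta)>1$, and put $\varphi(t)=\sum_{n\ge1}\arctan(n^{-\nu}t)$. By Lemma 1, $\varphi(\mathcal D)$ is an ordinary spectral triple on the same algebra, with the same class. For large $R$ it follows that
$$e^{cR}\le N_{\varphi(\mathcal D)}(R)\le N_{\mathcal D}\big((4R)^\nu\big).$$
Thus $\mathcal D$ is not finitely summable. ∎

## 7. Proof of Theorem D

Write the elements of $\Gamma$ as $u^tz^v$, with $t\in\mathbb Z$, $v\in\mathbb Z^d$ and $uz^vu^{-1}=z^{Sv}$.

**Part 1.** Since $\det S=1$, some eigenvalue has modulus greater than $1$. The action on $H^1(\mathbb T^d)$ is $S$, so Theorem C gives the lower bound. The example after Theorem B gives the upper bound.

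**Part 2.** By Kronecker's theorem the eigenvalues of $S$ are roots of unity, so $U=S^k$ is unipotent for some $k\geq1$. Put $Y=U-1$. Choose $e_1,\dots,e_b\in\mathbb Z^d$ such that $Y^{d_i}e_i=0$ and the vectors
$$Y^{j-1}e_i\qquad(1\le j\le d_i)$$
form a basis of $\mathbb Q^d$. Let $v_{ij}$ denote coordinates in this basis. Choose an integer $\mu\geq1$ with $\mu v_{ij}\in\mathbb Z$ for all $v\in\mathbb Z^d$.

*Lower bound.* Define a linear map $P_n$ by
$$P_n(Y^{j-1}e_i)=\mu n\,(U^n-1)^{j-1}e_i .$$
Then $P_n\mathbb Z^d\subseteq\mathbb Z^d$. Also $P_nY=(U^n-1)P_n$, so $P_nU=U^nP_n$. Since $U^n-1$ is $nY$ plus higher powers of $Y$, the matrix of $P_n$ is triangular with diagonal entries $\mu n^j$. Therefore
$$\det P_n=\mu^dn^{Q-1}.$$

Let $E=C^*(\mathbb Z^d\rtimes_U\mathbb Z)$, with canonical unitary $u'$. Define $\phi_n:E\to C^*(\Gamma)$ by
$$\phi_n(z^v)=z^{P_nv},\qquad\phi_n(u')=u^{kn}.$$
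For fixed $v$, the vector $P_nv$ is an integer combination of the vectors $nU^{nt}e_i$, $0\le t<d$, with coefficients independent of $n$. The element
$$z^{nU^{nt}e_i}=u^{knt}(z^{e_i})^nu^{-knt}$$
has word length $O(n)$. So Lemma 2 applies to every spectral triple whose smooth algebra contains $\mathbb C\Gamma$.

Let $\theta\in K^d(\mathbb T^d)$ be the class whose Chern character is the top generator. An integer matrix acts on $\theta$ by its determinant, and $\langle\theta,[D_{\mathbb T^d}]\rangle=\pm1$. By (F3) there is $x\in K_{d+1}(E)$ with $\partial x=\theta$.

Put $B=C(\mathbb T^d)$ and $\alpha=\operatorname{Ad}u$. The map $\phi_n$ is the map induced by the equivariant homomorphism $z^v\mapsto z^{P_nv}$, followed by the inclusion
$$\iota:B\rtimes_{\alpha^{kn}}\mathbb Z\to B\rtimes_\alpha\mathbb Z .$$
Let $(E',M')$ be the vertical module of the smaller crossed product. The restriction along $\iota$ of the vertical module of $B\rtimes_\alpha\mathbb Z$ splits over the cosets $t+kn\mathbb Z$, $0\le t<kn$. The $t$-th summand is $E'\otimes_BBu^t$, with operator $knM'+t$. Hence $\partial\iota_*=\sum_t\alpha_*^{-t}\partial$. Since $\alpha_*\theta=\theta$, we obtain
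$$\partial\phi_{n*}x=kn\det(P_n)\,\theta=k\mu^dn^Q\,\theta .$$
Lemma 2 gives $n^Q\le CN_{\mathcal D}(Cn)$, which is the lower bound.

*Upper bound.* We damp each Jordan coordinate at its own rate. Let $f_r^{(s)}$ be the functions (1) for $w(n)=(1+n)^s$. Let $\gamma_0,\gamma_{ij}$ be $d+1$ anticommuting self-adjoint unitaries on an irreducible Clifford module $W$. On $\ell^2(\Gamma)\otimes W$, consider multiplication by
$$\Lambda(u^tz^v)=t\gamma_0+\sum_{i,j}f^{(j-1)}_{|t|}(v_{ij})\,\gamma_{ij}.\tag{10}$$

Left multiplication by $u$ sends $(t,v)$ to $(t+1,v)$. By (5), $\|[\Lambda,u]\|\le1+d\pi/2$.

Left multiplication by $z^a$ sends $(t,v)$ to $(t,v+S^{-t}a)$. Write $S^{-t}=U^nS^{t_0}$ with $0\le t_0<k$, and expand $U^n=\sum_{l<d}\binom nlY^l$. This gives
$$|(S^{-t}a)_{ij}|\le C\|a\|(1+|t|)^{j-1}.\tag{11}$$
The function $f_{|t|}^{(j-1)}$ has Lipschitz constant $(1+|t|)^{-(j-1)}$, so $\|[\Lambda,z^a]\|\le C\|a\|$.

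The square of (10) is the sum of the squares of its coefficients. If it is at most $R^2$, then $|t|\le R$, and $|v_{ij}|\le CR^j$ by (8). Since $v_{ij}\in\mu^{-1}\mathbb Z$, we get $N_\Lambda(R)\le CR^Q$. In particular $\Lambda$ is a spectral triple on $\mathbb C\Gamma$.

Exactly as in §4, (F1) identifies its class with $[M_\ell]\otimes[D']$, where
$$D'=\sum_{i,j}f_0^{(j-1)}(v_{ij})\gamma'_{ij}$$
and the $\gamma'_{ij}$ are $d$ Clifford generators. The operator $\sum v_{ij}\gamma'_{ij}$ is a flat Dirac operator on $\mathbb T^d$. Corresponding coefficients of these two operators have the same sign, so their bounded transforms have nonnegative anticommutator. By (F2), they have the same class. For a suitable orientation of the generators, $\Lambda$ therefore represents $\tau_S$.

**Part 3.** Put $d=s+1$. Let $S$ be the single unipotent Jordan block given by $(Sv)_j=v_j+v_{j-1}$, where $v_0=0$. The last coordinate axis is a central subgroup $Z\cong\mathbb Z$ of $\Gamma$. Put
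$$G=\Gamma/Z=\mathbb Z^{d-1}\rtimes\mathbb Z .$$
Then $C^*(\Gamma)$ is a twisted crossed product of $C^*(Z)=C(\mathbb T)$ by $G$. Take $\mathcal A=\mathbb C\Gamma$, the frames $\{u^tz^v\}$ with $v_d=0$, and the standard Dirac operator on the circle. Each $D_h$ is multiplication by $v_d$, so condition (a) holds with $p=1$.

Let $\ell$ be the function (10) for the group $G$, with its Clifford grading when $d$ is even. By the upper bound just proved, $\ell$ is a length function with $\beta(R)=O(R^q)$, where $q=Q-d$. Also $r(h)\ge|t|$. By (11), $w(n)=(1+n)^s$ is a growth bound.

Up to the choice of Clifford generators, $\mathcal D_w$ is the operator (10) for $\Gamma$ with its last coefficient $f^{(s)}_{|t|}(v_d)$ replaced by $f^{(s)}_{r(h)}(v_d)$. These coefficients have the same sign. Theorem A and (F2) give
$$[M_\ell]\otimes_B[D]=[\mathcal D_w]=\pm\tau_S.$$
The lower bound in part 2 does not depend on this sign, and $Q=q+p(1+s)$. ∎

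## 8. Remarks

**1. Damping cannot be avoided.** Let $G$ act by diffeomorphisms on $M$. Suppose a block-diagonal operator $\mathcal D=\bigoplus_h\mathcal D_h$ has bounded commutators with $C^\infty(M)\rtimes_{\rm alg}G$, and $\mathcal D_e$ is a bounded perturbation of $D_M\otimes1\otimes\sigma_1$. Commuting with $u_h$ shows that $\mathcal D_h=D_M\otimes1\otimes\sigma_1+K_h$ with $K_h$ bounded. For real $a\in C^\infty(M)$, $b=a\circ h$ and $t>0$,
$$t\|db\|_\infty-2\|K_h\|\le\|[\mathcal D_h,e^{itb}]\|\le t\|[\mathcal D,a]\| .$$
Letting $t\to\infty$ gives $\sup_h\|d(a\circ h)\|_\infty<\infty$. So an undamped lift of this form forces spectral regularity.

**2. The quantum Hopf fibration.** Wagner leaves the hypotheses of his theorem unverified for this example. The $\mathbb Z$-graded coordinate algebra $\mathcal O(SU_q(2))$ has countable dimension. Iterating the relations $a^*a+c^*c=1=aa^*+q^2cc^*$ gives frames in every degree. Theorem A therefore lifts every spectral triple on the coordinate algebra of the standard Podleś sphere to an ordinary spectral triple on $\mathcal O(SU_q(2))$.

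**3. Comparison with [DGL].** That paper states that every K-homology class of $C(X)\rtimes\Gamma$, for a finitely generated nilpotent group acting on a finite CW-complex, has a finitely summable unbounded representative. For Lipschitz actions, its Dirac-type representatives are stated on $\operatorname{Lip}(X)\rtimes_{\rm alg}\Gamma$. Theorem C shows that finite summability *on that algebra* requires a restriction on the action: it fails for $\mathbb Z$ acting on $\mathbb T^2$ by a hyperbolic element of $SL_2(\mathbb Z)$. Theorem C makes no assertion about smooth algebras that fail to contain $u$ or a dense subalgebra of $C(X)$.

**4. Scope.** I do not claim that the damped triples are metric in Rieffel's sense, so the metric results of [L] are not superseded. In the exponential case, optimality is up to the constant in the exponent.
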